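\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\He}{\mathcal H^{\mathrm{ess}}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A converse to Federer's characterization\\ of sets of finite perimeter
\footnote{{\it Keywords\,}: metric measure space, set of finite perimeter,
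boxing inequality, rectifiability, Poincar\'e inequality, hyperbolic group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Federer's characterization of sets of finite perimeter is known to hold in
complete doubling spaces with a $(1,1)$-Poincar\'e inequality. We ask what the
characterization itself implies about the space. Assume only that the
measure-theoretic boundary of each set of finite perimeter is $\sigma$-finite for
the codimension one Hausdorff measure. We prove that this forces an
isoperimetric inequality of boxing type, and that modulo null sets the two
properties are equivalent under a mild condition on the dimension. As a result,
a subset of $\R^n$ of positive and finite $\cH^d$-measure on which Federer's
characterization holds is rectifiable, and $d$ is an integer. On the boundary of
a hyperbolic group, of dimension greater than one, Federer's characterization is
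equivalent to the $(1,1)$-Poincar\'e inequality.
\end{abstract}

\section{Introduction}

Much of first-order calculus extends to complete metric spaces that carry a
doubling measure and a Poincar\'e inequality. For each theorem extended in this
way, one would like to know how much of the hypothesis can be recovered from the
conclusion. In the case of Cheeger's extension \cite{Ch} of Rademacher's theorem,
this question has led to a rich theory. For instance, an Ahlfors regular subset
of $\R^n$ on which Lipschitz functions are differentiable must be rectifiable;
see \cite{DMR} and \cite[Theorem 1.1]{Az}.

Here we study the same question for the basic theorem on sets of finite
perimeter. By results of De Giorgi and Federer \cite[Section 4.5]{Fed}, a
measurable set $E\subset\R^n$ has finite perimeter exactly when its
measure-theoretic boundary $\partial^*E$ has finite $\cH^{n-1}$-measure. We say
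that \emph{Federer's characterization holds} in a metric measure space
$(X,d,\mu)$ if
\[
P(E,X)<\infty\quad\Longleftrightarrow\quad \cH(\partial^*E)<\infty
\]
for all measurable $E$, where $\cH$ is the codimension one Hausdorff measure; the
definitions are in Section \ref{sec:prelim}. In complete doubling spaces with a
$(1,1)$-Poincar\'e inequality, the forward implication is due to Ambrosio
\cite{A} and the reverse one to Lahti \cite{L}.

The characterization is a purely qualitative statement. Nevertheless, we show
that even a weak form of the forward implication yields an isoperimetric
inequality. We say that the \emph{boxing inequality holds on} a compact set
$G\subset X$ if there is a constant $C$ such that for every measurable
$F\subset X$,
\[
\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\
\mu\Big(F\cap G\setminus\bigcup_i B(x_i,r_i)\Big)=0,\ r_i\le 1\Big\}
\le C\,(P(F,X)+\mu(F)).
\]
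If $\mu$ is Ahlfors $Q$-regular with $Q>1$, this contains the isoperimetric
inequality $\mu(F\cap G)^{(Q-1)/Q}\le C(P(F,X)+\mu(F))$. The boxing inequality
goes back to Gustin \cite{Gu}, and was derived from the Poincar\'e inequality in
\cite{KKST}.

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space with a doubling measure $\mu$, and suppose that
\begin{equation}\label{eq:dimone}
\liminf_{r\to0}\frac{\mu(B(x,r))}{r}<\infty\quad\text{for $\mu$-a.e. }x\in X.
\end{equation}
Then the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item There is a Borel set $X_0$ of full measure such that $\partial^*E\cap X_0$
is $\sigma$-finite with respect to $\cH$ whenever $P(E,X)<\infty$.
\item Almost all of $X$ is covered by countably many compact sets on each of
which the boxing inequality holds.
\item Almost all of $X$ is covered by Borel sets $G_1,G_2,\ldots$ for which there
are constants $C_j$ such that, for all open $\Om$ and all measurable $E$,
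\[
\cH(\partial^*E\cap G_j\cap\Om)\le C_j\,P(E,\Om).
\]
\end{enumerate}
The implication from {\rm (a)} to {\rm (b)} holds without \eqref{eq:dimone}.
\end{theorem}

Condition \eqref{eq:dimone} says that $\mu$ is at least one-dimensional. The main
content is that (a) implies (b). In particular, (b) holds in every complete
doubling space in which Federer's characterization holds.

Inside Euclidean space the method gives a geometric conclusion, and here no
doubling condition or lower density bound is needed.

\begin{theorem}\label{thm:rect}
Let $d\ge1$ be a real number and let $A\subset\R^n$ be a Borel set with
$0<\cH^d(A)<\infty$. Let $\mu:=\cH^d|_A$ and $X:=\spt\mu$. Suppose that
$\partial^*E$ is $\sigma$-finite with respect to $\cH^{d-1}$ for every set $E$ of
finite perimeter in $(X,|\cdot|,\mu)$. Then $d$ is an integer and $A$ is
$d$-rectifiable.
\end{theorem}

When the space has enough symmetry, we recover the full hypothesis of the
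theorems of Ambrosio and Lahti. By a \emph{visual boundary} of a nonelementary
hyperbolic group $\Gamma$ we mean the boundary of a proper geodesic hyperbolic
space on which $\Gamma$ acts geometrically, equipped with a visual metric and
with the Hausdorff measure in its dimension.

\begin{theorem}\label{thm:group}
Let $X$ be a visual boundary of a hyperbolic group, of Hausdorff dimension $Q>1$.
Then Federer's characterization holds in $X$ if and only if $X$ supports a
$(1,1)$-Poincar\'e inequality. Both are equivalent to condition {\rm (a)} above.
\end{theorem}

The closest earlier work that we know of is by Lahti and Zhou \cite{LZ}, who gave
examples where Federer's characterization fails once the usual assumptions are
dropped. We are not aware of an earlier theorem deriving structure on the space
from the characterization. Uniform rectifiability of Ahlfors regular sets has
been deduced from a Poincar\'e inequality by Azzam \cite{Az}, and from affine
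approximation of Lipschitz functions by Merlo \cite{Me}. Theorem \ref{thm:group}
is in the spirit of the theorem of Bonk and Kleiner \cite{BK05} that a group
boundary attaining its conformal dimension $Q>1$ is a Loewner space.

Our approach is modeled on the maximal principles of Stein \cite{St} and Nikishin
\cite{Ni}, which turn almost everywhere finiteness into a weak type inequality.
The difficulty is that $\cH$ is in general not $\sigma$-finite on $X$, so we must
construct the measure that detects the exceptional set. We do this in Section
\ref{sec:boxing}, by moving mass repeatedly onto sets of small perimeter; compare
the mass transference principle of Beresnevich and Velani \cite{BV}. Theorems
\ref{thm:main}, \ref{thm:rect} and \ref{thm:group} are then proved in Sections
\ref{sec:proof}, \ref{sec:rect} and \ref{sec:cons}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and lists the facts about $\BV$ functions that we use.

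We always take $X$ to be a proper metric space and $\mu$ a Radon measure with
support $X$. Balls are open and come with a center and a radius, and
$\beta B(x,r):=B(x,\beta r)$. The measure is \emph{doubling} if
$\mu(2B)\le C\mu(B)$ for all balls $B$. A complete space with a doubling measure
is proper, and there are $N>1$ and $c>0$ such that
\begin{equation}\label{eq:N}
\frac{\mu(B(y,s))}{\mu(B(x,r))}\ge c\Big(\frac sr\Big)^N
\quad\text{if } s\le r\text{ and }B(y,s)\cap B(x,r)\ne\emptyset .
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line.

We work in two settings, each with a gauge $h$ on balls:
\begin{enumerate}[(I)]
\item $\mu$ is doubling and $h(B(x,r)):=\mu(B(x,r))/r$;
\item $X\subset\R^n$ and $\mu$ are as in Theorem \ref{thm:rect}, and
$h(B(x,r)):=r^{d-1}$.
\end{enumerate}
The Lebesgue density theorem holds in both. We let $\cH_R(A)$ be the infimum of
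$\sum_i h(B_i)$ over finite or countable covers of $A$ by balls of radius at most
$R$, and $\cH:=\lim_{R\to0}\cH_R$. In setting (II), $\cH$ is comparable to
$\cH^{d-1}$. The \emph{essential content} is
\[
\He(A):=\inf\{\cH_1(A\setminus Z):\ \mu(Z)=0\}.
\]
The upper density and the measure-theoretic boundary of a measurable set $E$ are
\[
\Theta^*(E,x):=\limsup_{r\to0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
\partial^*E:=\{x:\ \Theta^*(E,x)>0,\ \Theta^*(X\setminus E,x)>0\}.
\]

Write $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. Following \cite{M,AD}, for
$\Om$ open and $u\in L^1_{\loc}(\Om)$ we set
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{k\to\infty}\int_\Om\lip u_k\,d\mu:\
u_k\text{ locally Lipschitz},\ u_k\to u\text{ in }L^1_{\loc}(\Om)\Big\},
\]
and $P(E,\Om):=\|D\chi_E\|(\Om)$. We abbreviate
\[
\|u\|_{\BV}:=\|u\|_{L^1(X)}+\|Du\|(X),\qquad \|F\|:=\mu(F)+P(F,X).
\]
The following standard facts need neither doubling nor a Poincar\'e inequality;
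see \cite{M,AD}. The total variation is subadditive in $u$, is lower
semicontinuous under $L^1_{\loc}$-convergence, and extends to a Radon measure on
$\Om$ when it is finite. The perimeters of $E\cup F$, $E\cap F$ and
$E\setminus F$ are at most the sum of those of $E$ and $F$. The coarea formula
$\|Du\|(\Om)=\int P(\{u>t\},\Om)\,dt$ holds, and so
\begin{equation}\label{eq:level}
\text{for every }u\in\BV(X)\text{ there is }F\supset\{u\ge1\}\text{ with }
\|F\|\le\|u\|_{\BV}.
\end{equation}
If $0\le\psi\le1$ is Lipschitz, and $\psi$ or $1-\psi$ has compact support in
$\Om$, then
\begin{equation}\label{eq:leibniz}
\|D(\psi u)\|(\Om)\le\int_\Om\psi\,d\|Du\|+\int_\Om|u|\lip\psi\,d\mu .
\end{equation}

In setting (I), the $5$-covering theorem gives the usual density estimate: if
$\pi$ is a Radon measure on $\Om$, $t>0$, and $A\subset\Om$ is a Borel set, then
\begin{equation}\label{eq:density}
\limsup_{r\to0}\frac{\pi(B(x,r))}{h(B(x,r))}>t\ \text{ for all }x\in A
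\quad\Longrightarrow\quad \cH(A)\le\frac Ct\,\pi(A).
\end{equation}
Finally, $X$ supports a \emph{$(1,1)$-Poincar\'e inequality} if there are
$C,\lambda\ge1$ such that
$\int_B|u-u_B|\,d\mu\le Cr\int_{\lambda B}g\,d\mu$ for every ball $B$ of radius
$r$, every $u\in L^1_{\loc}(X)$ and every upper gradient $g$ of $u$. Here $u_B$
is the mean of $u$ over $B$.

\section{The boxing inequality}\label{sec:boxing}

In this section we are in either of the two settings. We show that where the
boxing inequality fails, sets of small perimeter can have very large boundaries.

\begin{definition}
The \emph{boxing inequality holds on} a compact set $G$ if there is $C$ such that
$\He(F\cap G)\le C\|F\|$ for all measurable $F\subset X$. A compact set $K$ with
$\mu(K)>0$ is \emph{degenerate} if the boxing inequality holds on no compact
subset of $K$ of positive measure.
\end{definition}

In both settings $h(B(x,s))\le Ch(B(x,r))$ for $r\le s\le5r$. We fix a compact
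set $K$ such that, for some $M$,
\begin{equation}\label{eq:growth}
\mu(K\cap B(x,r))\le M\,r\,h(B(x,r))\quad\text{for all }x\in X,\ 0<r\le1.
\end{equation}
This is automatic in setting (I).

\begin{theorem}\label{thm:principle}
Suppose that $K$ is degenerate, and let $0<\eps\le1/2$. Then there is a set $E$
with $\|E\|\le\eps$ such that $\partial^*E\cap K$ contains a compact set that is
not $\sigma$-finite with respect to $\cH$.
\end{theorem}

Call a measure $\tau$ \emph{admissible} if $\tau\ll\mu$, $\tau$ is concentrated
on $K$, and $\tau(B)\le h(B)$ for all balls of radius at most $1/5$. Since $K$ is
compact, admissible measures have mass at most some constant $C_K$.

\begin{lemma}\label{lem:frostman}
Every measurable $A\subset K$ carries an admissible measure $\tau$ with
$\tau(X)\ge c\He(A)$.
\end{lemma}

\begin{proof}
The admissible measures concentrated on $A$ have bounded mass, and their class is
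closed under increasing limits. Hence the class has a maximal element $\tau$.
Indeed, choose $\tau_1\le\tau_2\le\ldots$ so that the mass of $\tau_{j+1}$ is
within $1/j$ of the supremum among members of the class above $\tau_j$, and take
the limit.

Let $U$ be the union of the balls $B$ of radius at most $1/5$ with
$\tau(B)>h(B)/2$. By \eqref{eq:growth}, the measure
$\tau+(2M)^{-1}\mu|_{A\setminus U}$ is admissible, and so $\mu(A\setminus U)=0$.
Choose disjoint balls $B_i$ among those defining $U$ such that
$U\subset\bigcup_i5B_i$. Then
\[
\He(A)\le\sum_ih(5B_i)\le C\sum_i\tau(B_i)\le C\tau(X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:seed}
Suppose that $K$ is degenerate. Let $Z\subset K$ be measurable with $\mu(Z)>0$,
and let $\eta,m>0$. Then there are a set $F$ and an admissible measure $\tau$
concentrated on $F\cap Z$ such that $0<\tau(X)\le m$ and $\|F\|\le\eta\,\tau(X)$.
\end{lemma}

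\begin{proof}
Take a compact $G\subset Z$ of positive measure. For each $k$ there is $F_k$ with
$\He(F_k\cap G)>k\|F_k\|$. Lemma \ref{lem:frostman} gives a nonzero admissible
$\tau_k$ on $F_k\cap G$ with $\tau_k(X)\ge ck\|F_k\|$. For large $k$ we can take
$F:=F_k$ and $\tau:=\min\{1,m/C_K\}\tau_k$.
\end{proof}

We have no control over the size or position of the set in Lemma \ref{lem:seed}.
The next lemma, which is the key step, shows that almost all of a given measure
can nevertheless be moved onto a set of small perimeter.

\begin{lemma}\label{lem:transfer}
Suppose that $K$ is degenerate. Let $\nu=f\mu$ be concentrated on a compact set
$K'\subset K$, with $f$ bounded and $\nu(X)\le1$, and let $0<\eps<\nu(X)$. Then
there are a set $F$, a compact set $K''\subset K'$, a measure $\nu'=f'\mu$
concentrated on $K''$ with $f'$ bounded, and a radius $0<s<\eps$, such that
\begin{enumerate}[{\rm (i)}]
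\item $\|F\|\le\eps$ and $\nu(X)-\eps\le\nu'(X)\le\nu(X)$;
\item $\nu'(B)\le\nu((1+\eps)B)+\eps h(B)$ for every ball $B$;
\item $\mu(B(x,s)\setminus F)\le\frac18\mu(B(x,s))$ for every $x\in K''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\rho\le1/5$ be small, to be chosen below. Partition $K'$ into finitely
many Borel sets $D_i$ of diameter less than $\eps\rho$. Consider the pairs
$(\sigma,F)$, where $\sigma\ll\mu$ is concentrated on $F\cap K'$, such that
\begin{equation}\label{eq:pairs}
\begin{gathered}
\|F\|\le\eps\,\sigma(X),\qquad \sigma(D_i)\le\nu(D_i)\ \text{ for all }i,\\
\sigma(B)\le\eps h(B)\ \text{ for all balls of radius at most }\rho .
\end{gathered}
\end{equation}
The pair $(0,\emptyset)$ is one of them. By lower semicontinuity of the
perimeter, \eqref{eq:pairs} passes to the limit along sequences that increase in
both entries. As in Lemma \ref{lem:frostman}, we find a pair $(\sigma,F)$ such
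that no pair above it has greater mass.

Let $U$ be the union of the balls $B$ of radius at most $\rho$ with
$\sigma(B)>\eps h(B)/2$. We claim that
\begin{equation}\label{eq:saturated}
\sigma(D_i)<\nu(D_i)\quad\Longrightarrow\quad\mu(D_i\setminus U)=0 .
\end{equation}
If this fails for some $i$, apply Lemma \ref{lem:seed} with $Z=D_i\setminus U$,
$\eta=\eps^2/2$ and $m=\nu(D_i)-\sigma(D_i)$, to get $\tau$ and $F_\tau$. A ball
of radius at most $\rho$ that meets $Z$ satisfies $\sigma(B)\le\eps h(B)/2$.
Hence $(\sigma+\frac\eps2\tau,\,F\cup F_\tau)$ satisfies \eqref{eq:pairs} and has
greater mass, which is a contradiction.

Choose disjoint balls $B_j$ among those defining $U$ such that
$U\subset\bigcup_j5B_j$. By \eqref{eq:saturated} and \eqref{eq:growth},
\[
\nu(X)-\sigma(X)\le\nu(U)\le\|f\|_\infty\sum_j\mu(K\cap5B_j)
\le C\|f\|_\infty\,\rho\sum_jh(B_j)\le \frac{C\|f\|_\infty\,\rho}{\eps}.
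\]
We fix $\rho$ so that this is less than $\eps/2$.

The measure $\sigma$ satisfies (ii). For radii at most $\rho$ this is part of
\eqref{eq:pairs}. For a larger ball $B$, each $D_i$ meeting $B$ lies in
$(1+\eps)B$, so $\sigma(B)\le\nu((1+\eps)B)$.

Since $\sigma$-almost every point is a density point of $F$, for small $s$ we can
choose a compact set $K''\subset K'$ with $\sigma(K'\setminus K'')<\eps/2$, on
which (iii) holds and the density of $\sigma$ is bounded. We let
$\nu':=\sigma|_{K''}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Let $K_0:=K$ and $\nu_0:=\mu|_K/\mu(K)$. For $j=1,2,\ldots$, apply Lemma
\ref{lem:transfer} to $K_{j-1}$ and $\nu_{j-1}$ with a parameter $\eps_j$, and
call the results $F_j$, $K_j$, $\nu_j=f_j\mu$ and $s_j$. By compactness,
$b_j:=\inf_{x\in K}\mu(B(x,s_j))>0$. We choose the parameters successively as
\[
\eps_1:=\eps/2,\qquad \eps_{j+1}:=\min\{\eps_j/2,\ b_j/16\}.
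\]
Then $\sum_j\eps_j\le\eps$, $\prod_j(1+\eps_j)\le2$,
$\sum_{i>j}\eps_i\le b_j/8$ and $\nu_j(X)\ge1/2$. Let $S:=\bigcap_jK_j$.

Define $E_0:=\emptyset$, and let $E_j:=E_{j-1}\cup F_j$ for odd $j$ and
$E_j:=E_{j-1}\setminus F_j$ for even $j$. Then $\|E_j\|\le\eps$. The sets $E_j$
converge in $L^1$ to a set $E$ with $\|E\|\le\eps$ and
$\mu(E\triangle E_j)\le b_j/8$. If $x\in S$, then by (iii) the set $E$ occupies
at least $3/4$ of the measure of $B(x,s_j)$ for odd $j$, and at most $1/4$ for
even $j$. Since $s_j\to0$, we get $S\subset\partial^*E$.

Let $\nu$ be a weak limit of a subsequence of $(\nu_j)$. It is supported on $S$,
and $\nu(S)\ge1/2$. Iterating (ii), for $j>J$ and a ball $B$ of radius
$r\le1/2$ we obtain
\[
\nu_j(B)\le\nu_J(2B)+C\sum_{i>J}\eps_i\,h(B)
\le C\big(\|f_J\|_\infty\,r+2^{-J}\big)h(B).
\]
As $B$ is open, $\nu(B)$ has the same bound. Since $J$ is arbitrary,
$\nu(B(x,r))/h(B(x,r))\to0$ as $r\to0$, uniformly in $x$. Thus every set of
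finite $\cH$-measure is $\nu$-null, and $S$ is not a countable union of such sets.
\end{proof}

\section{Proof of the characterization}\label{sec:proof}

In this section we prove Theorem \ref{thm:main}, so we are in setting (I). It is
clear that (c) implies (a).

\begin{proof}[Proof that {\rm (a)} implies {\rm (b)}]
Since $\mu$ is $\sigma$-finite, there is a maximal family of disjoint compact
sets of positive measure on which the boxing inequality holds, and this family is
countable. If it does not cover almost all of $X$, then $X_0$ contains a compact
set $K$ of positive measure that is disjoint from all its members. By maximality
$K$ is degenerate, and Theorem \ref{thm:principle} contradicts (a).
\end{proof}

For the remaining implication, fix a compact set $G$ on which the boxing
inequality holds, and $L\in\mathbb N$. Let $G'$ be the Borel set of density
points $x\in G$ of $G$ at which
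\begin{equation}\label{eq:L}
\liminf_{r\to0}h(B(x,r))\le L\inf_{0<r\le2}h(B(x,r)).
\end{equation}
If the left-hand side is finite, then \eqref{eq:L} holds for some $L$. So by
\eqref{eq:dimone} it suffices to prove the estimate in (c) for $G'$. Constants
may now depend on $G$ and $L$. Let $\alpha:=1-1/N\in(0,1)$, with $N$ as in
\eqref{eq:N}.

\begin{lemma}\label{lem:weak}
For every $u\in\BV(X)$ and $0<\delta<1$,
\[
\cH_1\big(\{x\in G':\ \Theta^*(\{u\ge1\},x)>\delta\}\big)
\le C\delta^{-\alpha}\|u\|_{\BV}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the set on the left, and take $F$ as in \eqref{eq:level}. Let balls
$B_i$ of radii $r_i\le1$ cover almost all of $F\cap G$. By doubling,
$\cH_1(\bigcup_i2B_i)\le C\sum_ih(B_i)$.

For $x\in A\setminus\bigcup_i2B_i$, choose $B=B(x,r)$ with $r\le1/15$ and
$\mu(F\cap G\cap B)>\delta\mu(B)$. A ball $B_i$ meeting $B$ has $r_i\le r$, so it
lies in $3B$, and by \eqref{eq:N} it satisfies
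$h(B_i)\ge c\,h(B)(\mu(B_i)/\mu(B))^\alpha$. Since $t\mapsto t^\alpha$ is
subadditive,
\[
\sum_{B_i\subset3B}h(B_i)\ge c\,\delta^\alpha h(B).
\]
The $5$-covering theorem, applied to the balls $3B$, now gives
$\cH_1(A)\le C\delta^{-\alpha}\sum_ih(B_i)$. Therefore
$\cH_1(A)\le C\delta^{-\alpha}\He(F\cap G)\le C\delta^{-\alpha}\|u\|_{\BV}$.
\end{proof}

\begin{proof}[Proof that {\rm (b)} implies {\rm (c)}]
We may assume that $P(E,\Om)<\infty$. Let $\pi:=P(E,\cdot)$ and
$S:=\partial^*E\cap G'\cap\Om$. For $x\in S$ define
\[
\theta(x):=\limsup_{r\to0}\frac{\pi(B(x,r))}{h(B(x,r))},\qquad
\Delta(x):=\min\{\Theta^*(E,x),\Theta^*(X\setminus E,x)\}>0 .
\]
We will show that $c\Delta^\alpha\le\theta\le C\Delta$ holds $\cH$-almost
everywhere on $S$. As $\alpha<1$, this forces $\Delta\ge c$ and then
$\theta\ge c$. Then \eqref{eq:density} gives $\cH(S)\le CP(E,\Om)$, as required.

\paragraph{Step 1.} We show that for every Borel set
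$A\subset S\cap\{\Delta>\delta\}$,
\begin{equation}\label{eq:step1}
\cH_1(A)\le C\delta^{-\alpha}\pi(A).
\end{equation}
Let $U$ be open with $A\subset U\subset\Om$. First assume that
$\overline A\subset U$. Take a Lipschitz function $0\le\psi\le1$ with compact
support in $U$ and equal to $1$ near $A$. Take locally Lipschitz functions
$u_k\to\chi_E$ in $L^1_{\loc}(U)$ with $\int_U\lip u_k\,d\mu\to\pi(U)$, and let
\[
v_k:=3\psi\,|u_k-\chi_E|.
\]
By \eqref{eq:leibniz}, $\limsup_k\|v_k\|_{\BV}\le6\pi(U)$. Let $x\in A$. If
$u_k(x)\ge1/2$, then $v_k\ge1$ on $X\setminus E$ near $x$. Otherwise $v_k\ge1$ on
$E$ near $x$. In both cases $\Theta^*(\{v_k\ge1\},x)>\delta$, so Lemma
\ref{lem:weak} gives $\cH_1(A)\le C\delta^{-\alpha}\pi(U)$.

In general, let $w:=\min\{1,\dist(\cdot,X\setminus U)\}$. Apply the above to
$A\cap\{2^{-j-1}<w\le2^{-j}\}$ and the open set $\{2^{-j-2}<w<2^{-j+1}\}$, for
$j\ge0$. These open sets have bounded overlap, so summing gives the same bound.
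Taking the infimum over $U$ proves \eqref{eq:step1}.

\paragraph{Step 2.} We prove the lower bound for $\theta$. For $\delta,t,r_0>0$,
let $A$ consist of the points $x\in S$ with $\Delta(x)>\delta$,
$B(x,r_0)\subset\Om$, and
\[
\pi(B(x,r))\le t\,h(B(x,r))\quad\text{for all }r\le r_0 .
\]
Let $m>0$ be a lower bound for $h(B)$ over the balls that meet $G$ and have
radius in $[r_0/2,1]$. We claim that
\begin{equation}\label{eq:step2}
\pi(A')\le Ct\,\cH_1(A')
\end{equation}
if $A'\subset A$ is a Borel set with $\pi(A')\le tm$, or is a single point. In
the first case, take a cover of $A'$ by balls $B_i$ of radius at most $1$ that
meet $A'$. If some radius is at least $r_0/2$, then
$\pi(A')\le tm\le t\sum_ih(B_i)$. Otherwise we recenter the balls on $A'$, double
their radii, and use the definition of $A$. In the second case, \eqref{eq:L} gives
\[
\pi(\{x\})\le t\liminf_{r\to0}h(B(x,r))\le Ct\,\cH_1(\{x\}).
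\]

If $t<c\delta^\alpha$ with $c$ small, then \eqref{eq:step1} and \eqref{eq:step2}
give $\pi(A')=0$ in both cases. Thus $\pi$ has no atoms in $A$, and by
subdividing we get $\pi(A)=0$. Now \eqref{eq:step1} gives $\cH_1(A)=0$, and hence
$\cH(A)=0$. Letting $\delta,t,r_0$ run over the rationals, we conclude that
$\theta\ge c\Delta^\alpha$ at $\cH$-almost every point of $S$.

\paragraph{Step 3.} We prove the upper bound by a comparison argument, similar to
the use of lower semicontinuity in \cite{A}. Now let $A$ consist of the points
$x\in S$ with $\theta(x)>t$ and
\[
\mu(E\cap B(x,r))\le\delta\mu(B(x,r))\quad\text{for all }r\le r_0 .
\]
By \eqref{eq:density}, $\cH(A)\le C\pi(A)/t<\infty$. Let $A'\subset A$ be compact
and let $\rho>0$ be small. Cover $A'$ by finitely many balls $B_i$ centered on
$A'$, of radii $r_i\le\rho$, with $\sum_ih(B_i)\le C\cH(A')+\rho$. Let
\[
\psi_\rho:=\min\Big\{1,\ \min_i\frac{\dist(\cdot,B_i)}{r_i}\Big\}.
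\]
Since $\sum_i\mu(2B_i)\le C\rho\sum_ih(B_i)$, we have
$\psi_\rho\chi_E\to\chi_E$ in $L^1_{\loc}$ as $\rho\to0$. By \eqref{eq:leibniz},
\[
\|D(\psi_\rho\chi_E)\|(\Om)\le\pi(\Om\setminus A')+\sum_i\frac{\mu(E\cap3B_i)}{r_i}
\le\pi(\Om\setminus A')+C\delta(\cH(A')+\rho).
\]
Lower semicontinuity gives $\pi(A')\le C\delta\cH(A')$. Therefore
$\cH(A)\le C\pi(A)/t\le C(\delta/t)\cH(A)$, and so $\cH(A)=0$ if $t>C\delta$. The
same holds with $X\setminus E$ in place of $E$. Hence $\theta\le C\Delta$ at
$\cH$-almost every point of $S$.
\end{proof}

\section{Proof of the rectifiability theorem}\label{sec:rect}

We are now in setting (II). Let $\mathcal F$ be the space of vector fields
$V\in L^\infty(\mu;\R^n)$ such that $\Div(V\mu)=g\mu$ in the sense of
distributions on $\R^n$, for some $g\in L^\infty(\mu)$. Describing the directions
tangent to a measure by such fields is an idea of \cite{BBS}; see also
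\cite{AM}. We need the following special case of a theorem of Arroyo-Rabasa, De
Philippis, Hirsch and Rindler. Here $\mathcal I^\ell$ is the $\ell$-dimensional
integralgeometric measure.

\begin{theorem}[{\cite[Theorem 1.3]{ADHR}}]\label{thm:ADHR}
Let $1\le\ell\le n$ be an integer, and let $K\subset\R^n$ be a Borel set with
$\mathcal I^\ell(K)=0$. Then any $V_1,\ldots,V_\ell\in\mathcal F$ are linearly
dependent at $\mu$-almost every point of $K$.
\end{theorem}

To obtain this form, apply the cited theorem to the operator
$(T,\sigma)\mapsto\Div T-\sigma$, where $T$ is the matrix with rows $V_i\mu$. The
$\ell$-wave cone of this operator consists of the pairs in which $T$ has rank
less than $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Suppose that $d$ is not an integer, or that $A$ is not $d$-rectifiable. Let
$\ell:=\lceil d\rceil\le n$. Then $A$ contains a compact set $K$ with $\mu(K)>0$
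and $\mathcal I^\ell(K)=0$. In the first case this is because $\cH^\ell(A)=0$,
and in the second it follows from the Besicovitch--Federer projection theorem
\cite[Theorem 18.1]{Mat}. By the upper density bound for Hausdorff measures
\cite[Theorem 6.2]{Mat}, we may shrink $K$ so that $\mu(K\cap B(x,r))\le Mr^d$
for all $x\in\R^n$ and $r>0$. Thus \eqref{eq:growth} holds. By Theorem
\ref{thm:principle}, it is enough to show that $K$ is degenerate.

Suppose instead that the boxing inequality holds on a compact set $G\subset K$
with $\mu(G)>0$. The growth bound gives $\He(Y)\ge c\mu(Y)^{1-1/d}$ for every
$Y\subset G$ of positive measure. By \eqref{eq:level}, for such $Y$ we have
\begin{equation}\label{eq:sob}
\mu(Y)^{1-1/d}\le C\int(|\nabla u|+|u|)\,d\mu
\quad\text{if }u\in C_c^1(\R^n)\text{ and }u\ge1\text{ on }Y.
\end{equation}
Let $0<s\le2^{-n-3}$ be small. The constants $C$ and $c$ below do not depend on $s$.

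\paragraph{Step 1.} Let $k\ge0$ be the largest number of fields in $\mathcal F$
that are linearly independent on a subset of $G$ of positive measure. By Theorem
\ref{thm:ADHR}, $k\le\ell-1<d$. On such a subset, every field in $\mathcal F$
lies almost everywhere in the span of these $k$ fields. By compactness of the
Grassmannian, there are a $k$-dimensional subspace $W$ and a Borel set
$G_s\subset G$ of positive measure such that
\[
|V\cdot e|\le s|V|\quad\text{$\mu$-a.e. on }G_s,
\text{ for all }V\in\mathcal F\text{ and all unit vectors }e\in W^\perp .
\]
At $\mu$-almost every $x$ we have $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$. Taking
such an $x$ that is also a density point of $G_s$, we find a Euclidean ball
$B=B(x,r)$ with $r\le1$,
\[
\mu(B\setminus G_s)\le s\mu(B)\qquad\text{and}\qquad
\mu(\tfrac12B)\ge2^{-n-1}\mu(B).
\]

\paragraph{Step 2.} Let $e\in W^\perp$ be a unit vector and let
$\Lambda:=3n/(sr)$. Equip $L^1(\mu|_B;\R^n)\times L^1(\mu|_B)$ with the norm
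$\|a\|_1+\Lambda\|b\|_1$. By the Hahn--Banach theorem, the distance from $(e,0)$
to the subspace $\{(\nabla\psi,\psi):\psi\in C_c^\infty(\R^n)\}$ equals
$\int V\cdot e\,d\mu$ for some $V$ and $g$ that vanish outside $B$ and satisfy
\[
|V|\le1,\qquad|g|\le\Lambda,\qquad
\int(V\cdot\nabla\psi+g\psi)\,d\mu=0\ \text{ for all }\psi\in C_c^\infty(\R^n).
\]
Then $V\in\mathcal F$, so by Step 1 the distance is at most $2s\mu(B)$. Hence
there is a smooth function $\varphi$, of the form $\varphi(y)=e\cdot y-\psi(y)$,
with
\[
\int_B|\nabla\varphi|\,d\mu+\Lambda\int_B|\varphi(y)-e\cdot y|\,d\mu(y)\le3s\mu(B).
\]
Do this for each vector of an orthonormal basis $e_1,\ldots,e_m$ of $W^\perp$,
where $m=n-k$, and let $\Pi y:=(e_i\cdot y)_{i=1}^m$. We obtain a smooth map
$\Phi\colon\R^n\to\R^m$ with
\begin{equation}\label{eq:Phi}
\int_B|D\Phi|\,d\mu\le3ns\,\mu(B),\qquad
\mu(B\cap\{|\Phi-\Pi|>sr\})\le s\mu(B).
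\end{equation}

\paragraph{Step 3.} We use $\Phi$ to cut $B$ into thin pieces. Fix
$\zeta\in C_c^\infty((-1,1)^m)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$I:=[-\frac12,\frac12]^m$. Take $\xi\in C_c^\infty(B)$ with $0\le\xi\le1$,
$\xi=1$ on $\frac12B$, and $|\nabla\xi|\le C/r$. For $z\in\mathbb Z^m$ let
\[
u_z:=\xi\cdot\zeta\Big(\frac{\Phi}{sr}-z\Big),\qquad
Y_z:=G\cap\tfrac12B\cap\{|\Phi-\Pi|\le sr\}\cap\Big\{\frac{\Phi}{sr}-z\in I\Big\}.
\]
Then $u_z=1$ on $Y_z$. The supports of the functions $u_z$ have bounded overlap,
so by \eqref{eq:Phi},
\[
\sum_z\int(|\nabla u_z|+|u_z|)\,d\mu
\le\frac{C\mu(B)}r+\frac C{sr}\int_B|D\Phi|\,d\mu\le\frac{C\mu(B)}r .
\]
Moreover, $\sum_z\mu(Y_z)\ge\mu(\frac12B)-2s\mu(B)\ge2^{-n-2}\mu(B)$. Each $Y_z$
lies in $B$ and within distance $Csr$ of a translate of $W$. It is therefore
covered by $Cs^{-k}$ balls of radius $sr$, and so $\mu(Y_z)\le Cs^{d-k}r^d$.
Summing \eqref{eq:sob} over those $z$ for which $\mu(Y_z)>0$, we get
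\[
\frac{c\,\mu(B)}{s^{(d-k)/d}\,r}\le\sum_z\mu(Y_z)^{1-1/d}\le\frac{C\mu(B)}r .
\]
Since $k<d$, this is false for small $s$. Thus $K$ is degenerate.
\end{proof}

\section{Some consequences and discussion}\label{sec:cons}

Let $X$ be a visual boundary of a hyperbolic group $\Gamma$, of dimension $Q>1$.
We recall some standard facts. The measure $\mu$ is Ahlfors $Q$-regular
\cite{Co}, each element of $\Gamma$ acts as a bi-Lipschitz map, and $\Gamma$
fixes no point of $X$. Moreover, for every $x\in X$ and $0<r\le2\diam X$ there is
$g=g_{x,r}\in\Gamma$ such that, with uniform constants,
\begin{equation}\label{eq:elevator}
d(gy,gz)\simeq\frac{r\,d(y,z)}{(r+d(x,y))(r+d(x,z))}\quad\text{for all }y,z\in X.
\end{equation}
Indeed, let $d(y,z)\simeq e^{-a(y|z)_o}$, and let $w$ be the point on a ray from
$o$ to $x$ at a distance $T$ with $e^{-aT}\simeq r$. By tree approximation,
\[
(y|z)_w=(y|z)_o+T-\min\{T,(x|y)_o\}-\min\{T,(x|z)_o\}+O(1),
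\]
and we take $g$ that moves $w$ to within a bounded distance of $o$.

Let $\Lambda\ge1$. By \eqref{eq:elevator}, $g$ maps $X\setminus B(x,\Lambda r)$
into a set of diameter at most $C/\Lambda$. On $B(x,\Lambda r)$ it multiplies
distances by $r^{-1}$, measures by $r^{-Q}$ and total variations by $r^{1-Q}$,
all up to factors depending on $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:group}]
The Poincar\'e inequality implies Federer's characterization by \cite{A,L}, and
the characterization implies (a). So we assume (a) and prove the Poincar\'e
inequality. Let $q:=Q/(Q-1)$.

\paragraph{Step 1.} We prove a Sobolev inequality on all of $X$. By Theorem
\ref{thm:main}, there is a compact set $G$ of positive measure with
$\mu(F\cap G)^{1/q}\le C\|F\|$ for all $F$. By the coarea formula and Minkowski's
inequality,
\begin{equation}\label{eq:sobG}
\|u\|_{L^q(G)}\le C\|u\|_{\BV}\quad\text{for all }u\in\BV(X).
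\end{equation}
Let $x$ be a density point of $G$, let $r_k\to0$, and let $g_k:=g_{x,r_k}$. Fix
$y\ne x$, and pass to a subsequence so that $g_ky\to p\in X$. Given $\eps>0$,
there is $\Lambda$ such that $g_k(X\setminus B(x,\Lambda r_k))\subset B(p,\eps)$
for large $k$. Consequently
\[
\mu\big(X\setminus(g_kG\cup B(p,\eps))\big)
\le C(\Lambda)\,r_k^{-Q}\mu(B(x,\Lambda r_k)\setminus G)\to0 .
\]
Suppose that $u\in\BV(X)$ vanishes on $B(p,2\eps)$. Applying \eqref{eq:sobG} to
$u\circ g_k$ and rescaling gives $\|u\|_{L^q(g_kG)}\le C(\eps)\|u\|_{\BV}$. In the
limit, $\|u\|_{L^q(X)}\le C(\eps)\|u\|_{\BV}$.

Choose $\gamma\in\Gamma$ with $\gamma p\ne p$. Since $\gamma$ is bi-Lipschitz,
such an inequality also holds for the functions vanishing on any given
neighborhood of $\gamma p$. By a Lipschitz partition of unity and
\eqref{eq:leibniz}, we get $\|u\|_{L^q(X)}\le C\|u\|_{\BV}$ for all $u\in\BV(X)$.
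As $q>1$, there is therefore $a_0>0$ such that
\begin{equation}\label{eq:gap}
\mu(F)\le a_0\quad\Longrightarrow\quad\mu(F)^{1/q}\le CP(F,X).
\end{equation}

\paragraph{Step 2.} We show that for every $b>0$ there is $c(b)>0$ such that
\begin{equation}\label{eq:cheeger}
\min\{\mu(E),\mu(X\setminus E)\}\ge b\quad\Longrightarrow\quad P(E,X)\ge c(b).
\end{equation}
Suppose that sets $E_k$ satisfy the hypothesis and $P(E_k,X)\to0$. We claim that
a subsequence converges in $L^1$. If not, we may assume that
$\mu(E_k\triangle E_l)\ge\beta>0$ for all $k\ne l$. Fix an integer
$m>2^{\mu(X)/a_0}$, and take $m$ of the sets with large indices. They partition
$X$ into at most $2^m$ cells, all of arbitrarily small perimeter. By
\eqref{eq:gap}, each cell has measure either greater than $a_0$ or less than
$2^{-m}\beta$. There are at most $\mu(X)/a_0$ cells of the first kind, so two of
the $m$ sets contain the same cells of that kind. Their symmetric difference has
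measure less than $\beta$, a contradiction.

The limit $E$ satisfies $P(E,X)=0$, $\mu(E)\ge b$ and $\mu(X\setminus E)\ge b$.
Let $x$ be a density point of $E$ and let $g=g_{x,r}$. Then
\[
\mu(g(X\setminus E))\le C\Lambda^{-Q}+C(\Lambda)\,r^{-Q}\mu(B(x,\Lambda r)\setminus E),
\]
which is at most $a_0$ if we take first $\Lambda$ large and then $r$ small. But
$g(X\setminus E)$ has positive measure and zero perimeter. This contradicts
\eqref{eq:gap}, and proves \eqref{eq:cheeger}.

\paragraph{Step 3.} Let $\delta>0$, let $B=B(x,r)$ with $r\le2\diam X$, and
suppose that both $E\cap B$ and $B\setminus E$ have measure at least
$\delta\mu(B)$. We show that
\begin{equation}\label{eq:balanced}
P(E,\Lambda B)\ge c\,r^{Q-1}
\end{equation}
for some $\Lambda$ and $c$ depending only on $\delta$ and $X$. With $g=g_{x,r}$,
the sets $gE$ and $X\setminus gE$ have measure at least some $b=b(\delta)>0$.
Since $g(X\setminus\Lambda B)$ has diameter at most $C/\Lambda$, there is a
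Lipschitz function $0\le\psi\le1$ that vanishes near this set and satisfies
$\mu(\{\psi<1\})\le C\Lambda^{-Q}$ and $\int\lip\psi\,d\mu\le C\Lambda^{1-Q}$.

For large $\Lambda$, the sets $\{\psi\chi_{gE}>t\}$ with $0<t<1$, and their
complements, have measure at least $b/2$. By \eqref{eq:cheeger}, the coarea
formula and \eqref{eq:leibniz},
\[
c(b/2)\le\|D(\psi\chi_{gE})\|(X)\le C(\Lambda)\,r^{1-Q}P(E,\Lambda B)+C\Lambda^{1-Q}.
\]
Since $Q>1$, fixing $\Lambda$ large gives \eqref{eq:balanced}.

\paragraph{Step 4.} Let $B=B(x,r)$ be any ball, and suppose that
$\mu(E\cap B)\le\mu(B\setminus E)$. Let $R:=2\min\{r,\diam X\}$. For every
$y\in B$, the set $X\setminus E$ occupies at least a fixed proportion
$\delta_0\le1/2$ of $B(y,R)$. If $y$ is a density point of $E$, let $r_y$ be the
smallest radius of the form $2^{-j}R$, $j\ge0$, for which this is still true.
Then $E$ occupies at least half of $B(y,r_y/2)$. So Step 3 applies to $B(y,r_y)$
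with a fixed $\delta$, and
\[
\mu(B(y,5\Lambda r_y))\le Cr\,P(E,B(y,\Lambda r_y)).
\]
The $5$-covering theorem gives $\mu(E\cap B)\le CrP(E,3\Lambda B)$. By symmetry,
\[
\min\{\mu(E\cap B),\mu(B\setminus E)\}\le Cr\,P(E,3\Lambda B)
\]
for all $E$ and $B$. This relative isoperimetric inequality is equivalent to the
$(1,1)$-Poincar\'e inequality; see \cite[Theorem 1.1]{KL}.
\end{proof}

Cannon's conjecture asserts that a hyperbolic group whose boundary is a
$2$-sphere acts geometrically on $\mathbb H^3$. It can now be restated in terms
of sets of finite perimeter.

\begin{corollary}
A hyperbolic group whose boundary is homeomorphic to $S^2$ acts geometrically on
$\mathbb H^3$ if and only if Federer's characterization holds on one of its
visual boundaries.
\end{corollary}

\begin{proof}
If there is such an action, then the round sphere is a visual boundary.
Conversely, a visual boundary has dimension $Q\ge2$. If the characterization
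holds on it, then it is a $Q$-Loewner space by Theorem \ref{thm:group} and
\cite[Theorem 5.7]{HK}. An Ahlfors $Q$-regular $Q$-Loewner $2$-sphere is
quasisymmetric to $S^2$ by \cite[Theorem 1.2]{BK02}. The theorem of Sullivan and
Tukia \cite{Tu} then conjugates the action to one by M\"obius transformations.
\end{proof}

We end by describing the limits of the results. They use only the implication
from finite perimeter to a small boundary, and say nothing new about the reverse
implication. Without symmetry one cannot deduce a Poincar\'e inequality, since
Federer's characterization holds on the union of two disjoint closed squares.
Theorem \ref{thm:rect} does not extend to all metric spaces, because the spaces
of Laakso \cite{La} support a $(1,1)$-Poincar\'e inequality in every real
dimension $Q>1$. Finally, the null set in Theorem \ref{thm:main} cannot be
omitted.

\begin{example}
Let $\mathcal C\subset\R^2$ be the four-corner Cantor set with ratio $1/3$. At
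the center of each square of generation $j$, place a closed square of side
$3^{-j}/6$. Let $X$ be the union of $\mathcal C$ and the added squares, equipped
with Lebesgue measure. This space is compact and Ahlfors $2$-regular. The boxing
inequality holds on each added square, so (b) holds.

Let $E$ be the union of the added squares of even generation. Finite unions of
added squares are open and closed in $X$, so $P(E,X)=0$ by lower semicontinuity.
However, $\partial^*E=\mathcal C$, which has Hausdorff dimension $\log4/\log3>1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM}G. Alberti and A. Marchese,
\textit{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space},
Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem{A}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

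\bibitem{AD}L. Ambrosio and S. Di Marino,
\textit{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{ADHR}A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, and F. Rindler,
\textit{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints},
Geom. Funct. Anal. 29 (2019), 639--658.

\bibitem{Az}J. Azzam,
\textit{Poincar\'e inequalities and uniform rectifiability},
Rev. Mat. Iberoam. 37 (2021); arXiv:1908.06420.

\bibitem{BV}V. Beresnevich and S. Velani,
\textit{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures},
Ann. of Math. 164 (2006), 971--992.

\bibitem{BK02}M. Bonk and B. Kleiner,
\textit{Quasisymmetric parametrizations of two-dimensional metric spheres},
Invent. Math. 150 (2002), 127--183.

\bibitem{BK05}M. Bonk and B. Kleiner,
\textit{Conformal dimension and Gromov hyperbolic groups with 2-sphere boundary},
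Geom. Topol. 9 (2005), 219--246.

\bibitem{BBS}G. Bouchitt\'e, G. Buttazzo, and P. Seppecher,
\textit{Energies with respect to a measure and applications to low dimensional structures},
Calc. Var. Partial Differential Equations 5 (1997), 37--54.

\bibitem{Ch}J. Cheeger,
\textit{Differentiability of Lipschitz functions on metric measure spaces},
Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{Co}M. Coornaert,
\textit{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov},
Pacific J. Math. 159 (1993), 241--270.

\bibitem{DMR}G. De Philippis, A. Marchese, and F. Rindler,
\textit{On a conjecture of Cheeger},
Measure theory in non-smooth spaces, De Gruyter, 2017, 145--155.

\bibitem{Fed}H. Federer,
\textit{Geometric measure theory}, Springer, 1969.

\bibitem{Gu}W. Gustin,
\textit{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{HK}J. Heinonen and P. Koskela,
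\textit{Quasiconformal maps in metric spaces with controlled geometry},
Acta Math. 181 (1998), 1--61.

\bibitem{KKST}J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\textit{Lebesgue points and capacities via the boxing inequality in metric spaces},
Indiana Univ. Math. J. 57 (2008), 401--430.

\bibitem{KL}R. Korte and P. Lahti,
\textit{Relative isoperimetric inequalities and sufficient conditions for finite perimeter on metric spaces},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 129--154.

\bibitem{La}T. Laakso,
\textit{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality},
Geom. Funct. Anal. 10 (2000), 111--123.

\bibitem{L}P. Lahti,
\textit{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{LZ}P. Lahti and X. Zhou,
\textit{Functions of bounded variation on complete and connected one-dimensional metric spaces},
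arXiv:1909.11530.

\bibitem{Mat}P. Mattila,
\textit{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{Me}A. Merlo,
\textit{On the WALA conjecture, Alberti representations and applications},
arXiv:2605.29804.

\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{Ni}E. M. Nikishin,
\textit{Resonance theorems and superlinear operators},
Russian Math. Surveys 25 (1970), no. 6, 125--187.

\bibitem{St}E. M. Stein,
\textit{On limits of sequences of operators},
Ann. of Math. 74 (1961), 140--170.

\bibitem{Tu}P. Tukia,
\textit{On quasiconformal groups},
J. Analyse Math. 46 (1986), 318--346.

\end{thebibliography}
\end{document}
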